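\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,longtable}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{exmp}{Example}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}

\begin{document}

\title[Double octics up to isomorphism and deformation]
{Classification of double octic Calabi--Yau threefolds up to isomorphism and deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cynk and Kocel-Cynk showed that the arrangements of eight planes defining double octic Calabi--Yau threefolds fall into 455 combinatorial types. We pass from the arrangements to the threefolds. The double cover branched along such an arrangement $D$ has a Calabi--Yau resolution $X_D$ that involves no choices. We prove that every isomorphism $X_D\to X_{D'}$ is induced by a projective transformation taking $D$ to $D'$. This determines the automorphism groups of the threefolds $X_D$ and shows that they form exactly 456 deformation classes.

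The birational classification is coarser. We prove that Gale dual arrangements always define birational double octics, and we deduce that there are at most 291 families up to birational equivalence.
\end{abstract}

\maketitle

\section*{Introduction}

By a Calabi--Yau threefold we mean a smooth complex projective threefold $X$ with $K_X=0$ and $H^1(\mathcal O_X)=0$. Let $D\subset\PP^3$ be a union of eight planes, no six through a point and no four through a line. Cynk and Szemberg \cite{CSz} proved that the double cover of $\PP^3$ branched along $D$ has a Calabi--Yau resolution. Such a resolution is called a \emph{double octic}.

Meyer \cite{Meyer} found 450 types of these arrangements by a computer search. Cynk and Kocel-Cynk classified the arrangements with $h^{1,2}\le1$ in \cite{CK1} and all of them in \cite{CK3}. There are 455 combinatorial types. Each gives one irreducible family, except that No.~453 consists of two rigid arrangements. (The realization spaces of the underlying matroids are also studied in \cite{CL}.)

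These results do not say when two arrangements give the same threefold. The Hodge numbers cannot decide this, as many types share them. Picard--Fuchs operators separate some of the one-parameter families \cite{CvS2}. In the opposite direction, birational maps are known between a number of families with a Kummer fibration \cite{CK1,CK3} and between Nos.~35 and 71 \cite{CK2}. The closest general result that we know is the Torelli theorem of Sheng and Xu \cite{SX}, which concerns triple covers branched along six planes.

In the present paper we classify the threefolds. The resolution of \cite{CSz} depends on an ordering of the double curves. Blowing up the double curves simultaneously gives a resolution $X_D$ that depends only on $D$. We prove the following.
\begin{itemize}
\item Every isomorphism $X_D\to X_{D'}$ is induced by a projective transformation taking $D$ to $D'$ (Theorem~\ref{thm:main}). This holds for all arrangements of all 455 types.
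\item The threefolds $X_D$ form exactly 456 deformation classes (Theorem~\ref{thm:def}).
\item If $D$ has no triple line and no fivefold point, then each of the resolutions of \cite{CSz} also determines $D$ (Theorem~\ref{thm:main}). For these resolutions the assumption cannot be dropped (Example~\ref{ex:sharp}).
\item Every octic arrangement and its Gale dual define birational double octics (Theorem~\ref{thm:gale}). Up to birational equivalence there are at most 291 families (Corollary~\ref{cor:291}), whereas the identifications listed in \cite{CK3} leave more than 360.
\end{itemize}
The computer classification of \cite{CK3} is used only for the numbers 456 and 291. We do not obtain a complete birational classification: 291 is only an upper bound.

In Section~\ref{sec:res} we describe the resolutions. In Section~\ref{sec:chern} we prove a formula for the second Chern class and use it to recover the arrangement from the threefold together with its covering involution. Section~\ref{sec:inv} provides the tools for comparing two covering involutions, and Section~\ref{sec:cl} contains the classification. Birational maps are constructed in Section~\ref{sec:bir}, and the resulting pairs of families are listed in Section~\ref{sec:data}.

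\section{Double octics and their resolutions}\label{sec:res}

\begin{defn}
An \emph{octic arrangement} is a union $D=P_1\cup\dots\cup P_8$ of eight distinct planes in $\PP^3$ such that no six have a common point and no four have a common line. Its \emph{incidence table} is the set of quadruples of indices for which the four planes meet. Its \emph{type} is the incidence table up to renumbering of the planes.
\end{defn}

\begin{theorem}[\mbox{\cite[Sect.~2]{CK3}}]\label{thm:ck}
There are 455 types of octic arrangements. For each type except No.~453, the arrangements of that type form, up to projective equivalence, one family with an irreducible base. Type No.~453 consists of two projective equivalence classes.
\end{theorem}

We use the letter $Q$ for fivefold points of $D$ and $T$ for triple lines. The letter $p$ denotes a point of type $p_4^0$, that is, a fourfold point lying on no triple line.

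Following \cite{CSz}, let $Z\to\PP^3$ be the blow-up of the points $Q$, then of the lines $T$, and then of the points $p$. Let $Y_Z\to Z$ be the normalized pull-back of the double cover. It is branched along a simple normal crossing divisor $\sum B_a$ with components of three kinds:
\begin{itemize}
\item the strict transform $B_i$ of the plane $P_i$;
\item the exceptional divisor $B_Q$, which is a plane blown up in at most two points, one for each triple line through $Q$;
\item the exceptional divisor $B_T\cong T\times\PP^1$.
\end{itemize}
On $B_i$ and $B_Q$ we denote by $h$ the pull-back of a line. On $B_T$ we denote by $f$ a fiber of $B_T\to T$ and by $s$ the class of $T\times\{pt\}$.

The non-empty intersections $C_{ab}=B_a\cap B_b$ are smooth rational curves, called \emph{double curves}. The possibilities are as follows, where ``line'' means the strict transform of a line.
\begin{equation}\label{eq:curves}
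\begin{array}{c|c|c}
(a,b)&C_{ab}\text{ on }B_a&C_{ab}\text{ on }B_b\\\hline
(i,j)&\text{line}&\text{line}\\
(i,T),\ T\subset P_i&\text{line}&s\\
(i,T),\ T\not\subset P_i&\text{exceptional curve}&f\\
(i,Q)&\text{exceptional curve}&\text{line}\\
(Q,T)&\text{exceptional curve}&f
\end{array}
\end{equation}
The singularities of $Y_Z$ have local equations $u^2=xy$ and $u^2=xyz$. In \cite{CSz} they are resolved by blowing up the double curves in $Z$ one after another and taking the double cover.

\begin{defn}
The \emph{symmetric resolution} $X_D$ is the blow-up of $Y_Z$ along its reduced singular locus. A \emph{standard resolution} for $D$ is either $X_D$ or a resolution of \cite{CSz}, for any order of the double curves.
\end{defn}

At a point $u^2=xyz$ we blow up the ideal $(u,xy,yz,zx)$. One chart is $\CC^3$ with coordinates $yz/u$, $zx/u$, $xy/u$. Another is $\CC^3$ with coordinates $x$, $y$, $v=u/xy$, where $z=xyv^2$, and the remaining two are obtained from it by permuting $x,y,z$. The form $dx\wedge dy\wedge dz/u$ is regular and nowhere zero in all four charts, so $X_D$ is a Calabi--Yau threefold. Locally this is the well-known resolution of $\CC^3/(\ZZ/2)^2$ by the Hilbert scheme of orbits \cite{Nak}.

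Let $X$ be a standard resolution and $\pi\colon X\to\PP^3$ the projection. Put $H=\pi^*\mathcal O(1)$, so that $H^3=2$, and let $\iota$ be the covering involution. Locally over $Z$ every standard resolution is toric and $\iota$ is an element of the torus. This gives the following description.
\begin{itemize}
\item[(R1)] Apart from isolated points, the fixed locus of $\iota$ is a disjoint union $R=\sum R_a$ of smooth surfaces. The map $R_a\to B_a$ blows up some triple points of the branch divisor. For $X=X_D$ it is an isomorphism.
\item[(R2)] Over $C_{ab}$ there is one exceptional divisor $E_{ab}$. It is a smooth rational surface fibered over $C_{ab}$ with general fiber $\PP^1$, and $\iota$ preserves every component of every fiber. It meets $R_a$ and $R_b$ along sections. It can meet another $R_c$ only along exceptional curves of $R_c\to B_c$. The pull-back of $B_a$ is $2R_a+\sum_bE_{ab}$.
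\item[(R3)] Over a point $p$ there is one exceptional divisor $E_p$. It is the minimal resolution of a double plane branched along four general lines. Thus $E_p$ is rational, $K_{E_p}^2=2$, and the $(-1)$-eigenspace of $\iota$ in $H^2(E_p,\RR)$ has dimension $8-7=1$. It meets four surfaces $R_i$, each along the exceptional curve over $p$, and these are $(-1)$-curves on $E_p$.
\end{itemize}
The divisors contracted by $\pi$ are the $R_Q$, $R_T$, $E_{ab}$ and $E_p$, and their classes are linearly independent.

Let $V^\pm$ be the eigenspaces of $\iota$ in $H^2(X,\RR)=\operatorname{Pic}(X)\otimes\RR$, and let $N\subset V^+$ be the span of all $R_a$ and $E_{ab}$. Pulling back the plane $P_i$ we get
\begin{equation}\label{eq:xi}
x_i:=H-\sum_{p\in P_i}E_p\in N,\qquad i=1,\dots,8.
\end{equation}
For any divisor $A$, the sum $A+\iota^*A$ is a pull-back from $\PP^3$ up to contracted divisors. Hence $V^+$ is spanned by $N$ and the $E_p$.

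\begin{lemma}\label{lem:planes}\leavevmode
\begin{enumerate}
\item The surface $B_i$ is the blow-up of $P_i$ in at most six distinct points. In particular $P_i$ contains at most six points of type $p_4^0$.
\item If $P_i$ contains a triple line, then it contains at most two points of type $p_4^0$.
\item Let $S$ be the blow-up of $\PP^2$ in $k\le6$ points, and let $h'$ be the pull-back of a line by another birational morphism $S\to\PP^2$. Then $h\cdot h'\le5$. If $k\le2$, then $h'=h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The centers are the points $Q$ and $p$ on $P_i$ and the fourfold points where a triple line crosses $P_i$. Each center equals $P_i\cap P_j\cap P_k$ for at least three of the 21 pairs $\{j,k\}$ of other planes. So there are at most seven centers. If there were seven, the other planes would cut out seven distinct lines meeting only in triple points. This is the Fano configuration, which does not exist over $\CC$.

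(2) A point $p\in P_i$ lies on three of the five planes that do not contain the triple line. Two such triples share at most one plane, since otherwise the two points would lie on a triple line. A set of five elements has at most two such triples.

(3) Write $h'=dh-\sum n_je_j$, where the $e_j$ are the exceptional curves. From $K_S\cdot h'=-3$ and $h'^2=1$ we get $\sum n_j=3(d-1)$ and $\sum n_j^2=d^2-1$. By the Cauchy--Schwarz inequality, $d=1$ or $9(d-1)\le k(d+1)$. Both claims follow.
\end{proof}

\section{The second Chern class}\label{sec:chern}

Define divisor classes on the surfaces $B_a$ by
\[w_i=h,\qquad w_Q=2h,\qquad w_T=f+2s.\]
We pull them back to $R_a$, regard them as classes of curves on $X$, and put $w=\sum w_a$.

\begin{prop}\label{prop:c2}
On every standard resolution we have, in $H^4(X,\RR)$,
\[c_2(X)+2R^2=6H^2-2w.\]
In particular the class $3H^2-w$ depends only on the pair $(X,\iota)$.
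\end{prop}

\begin{proof}
Both sides are $\iota$-invariant, so it is enough to evaluate them on $R_a$, $E_{ab}$ and $E_p$. For a smooth rational surface $S\subset X$, adjunction and Noether's formula give
\[c_2(X)\cdot S=c_2(S)-K_S^2=12-2K_S^2.\]

Let $S=R_a$. Then $R|_S=K_S$, so the left-hand side gives 12. The right-hand side gives $6H^2\cdot R_a-2w_a\cdot K_S$. This is $6+6$ for $a=i$, and $0+12$ for $a=Q$ and $a=T$.

Let $S=E_{ab}$. By (R2), $\iota$ acts trivially on $H^2(S,\RR)$, and $R|_S$ is the fixed curve of $\iota|_S$. By the signature theorem for involutions \cite[\S6]{AS}, the self-intersection of this curve equals the signature $K_S^2-8$ of $S$. The left-hand side gives $12-2K_S^2+2(K_S^2-8)=-4$. On the right, $H^2\cdot S=0$, and in every row of \eqref{eq:curves} we have
\begin{equation}\label{eq:wE}
w\cdot E_{ab}=w_a\cdot C_{ab}+w_b\cdot C_{ab}=2.
\end{equation}

Let $S=E_p$. By (R3) the left-hand side gives $12-4+2\cdot(-4)=0$, and $H^2\cdot S=w\cdot S=0$.
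\end{proof}

Suppose now that one threefold $X$ is a standard resolution in two ways, $\pi\colon X\to\PP^3$ for $D$ and $\pi'\colon X\to\PP^3$ for $D'$. Objects attached to $\pi'$ are marked with a prime. We consider two situations:
\begin{itemize}
\item[(A)] both resolutions are symmetric;
\item[(B)] $D$ has no triple line and no fivefold point.
\end{itemize}

\begin{lemma}\label{lem:kinds}
Assume \textup{(A)} or \textup{(B)}, and assume $\iota=\iota'$. Then every component of $R$ is of the same kind (plane, fivefold point or triple line) for $D$ and for $D'$.
\end{lemma}

\begin{proof}
In case (B) the divisor $R$ has eight components, so all of them come from planes for both arrangements.

In case (A) the components $R_T$ are exactly those isomorphic to $\PP^1\times\PP^1$, so they are the same for $D$ and $D'$. By symmetry it remains to exclude $R_i=R'_{Q'}$, where $Q'$ is a fivefold point of $D'$. Suppose that this happens. Then $h=h'$ on $R_i$ by Lemma~\ref{lem:planes}(3).

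Take a double or triple line of $D$ contained in $P_i$, let $C_{ib}$ be the corresponding double curve, and put $S=E_{ib}$. The surface $S$ meets $R$ in two curves, a line $C^i\subset R_i$ and a curve $C^b\subset R_b$. The curve $C^i$ contributes $2h\cdot C^i=2$ to $w'\cdot S$. The curve $C^b$ contributes at most 5:
\begin{itemize}
\item if $b$ is a triple line, then $C^b$ is a ruling and contributes 1 or 2;
\item if $R_b$ is a plane for $D$ and a fivefold point for $D'$, then $h=h'$ on $R_b$ and the contribution is 2;
\item if $R_b$ is a plane for both, then $h'\cdot C^b\le h'\cdot h\le5$ by Lemma~\ref{lem:planes}.
\end{itemize}
By Proposition~\ref{prop:c2} and \eqref{eq:wE},
\[3H'^2\cdot S=w'\cdot S+(3H^2-w)\cdot S\le7-2=5.\]
The involution acts non-trivially on $S$, so $H'^2\cdot S$ is even and must be zero. Thus $\pi'$ contracts $S$. As $S$ is not a component of $R$ and meets exactly the two components $R_i$ and $R_b$, it is the divisor $E'_{Q'b}$.

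Consequently the line $C^i$ is a double curve for $D'$. By \eqref{eq:curves} it is one of the five lines cut out on $B'_{Q'}$ by the planes through $Q'$. In particular $R_b$ is a plane for $D'$, so $b$ is not a triple line. Therefore $P_i$ contains no triple line. It then contains seven distinct double lines, and all of them are among these five lines. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:equiv}
Assume \textup{(A)} or \textup{(B)}, and assume $\iota=\iota'$. Then $\pi'=\varphi\circ\pi$ for a projective transformation $\varphi$ with $\varphi(D)=D'$.
\end{prop}

\begin{proof}
Both $\pi$ and $\pi'$ are birational to the quotient by $\iota$, so $\pi'=\varphi\circ\pi$ for a Cremona transformation $\varphi$. Put
\[a=H^2\cdot H'=2\deg\varphi,\qquad b=H\cdot H'^2=2\deg\varphi^{-1},\qquad n=H\cdot H'\cdot R.\]
By Lemma~\ref{lem:kinds}, $D$ and $D'$ have the same number $l_3$ of triple lines, both $H$ and $H'$ are trivial on every $R_Q$, and $H'$ restricts to $f$ or $s$ on every $R_T$. Also $H|_{R_i}=h$ and $H|_{R_T}=f$. Hence
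\[w\cdot H'\le n+2l_3,\qquad w'\cdot H'=8+2l_3.\]
Multiplying the equality $3H^2-w=3H'^2-w'$ by $H'$ we obtain $3a\le n-2$. By symmetry $3b\le n-2$.

Let $\Gamma$ be the intersection of the preimages of two general planes under $\pi$ and $\pi'$. By Bertini's theorem $\Gamma$ is a smooth connected curve that meets $R$ transversally. By adjunction $2g(\Gamma)-2=a+b$. The involution acts non-trivially on $\Gamma$ with at least $n$ fixed points, so the Hurwitz formula gives
\[n\le2g(\Gamma)+2=a+b+4.\]
Altogether $3(a+b)\le2(a+b+2)$, that is, $a+b\le4$. Therefore $\deg\varphi=1$. The map $\varphi$ takes the branch divisor of $\pi$ to that of $\pi'$.
\end{proof}

\section{The covering involution}\label{sec:inv}

An isomorphism of threefolds need not a priori commute with the covering involutions. To remove the assumption $\iota=\iota'$ we need two lemmas, valid for any standard resolution.

\begin{lemma}\label{lem:minus}
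We have $N\cdot V^-=0$ in $H^4(X,\RR)$, and $\dim V^-\le6$. If $D$ has a triple line, then $\dim V^-\le2$.
\end{lemma}

\begin{proof}
The involution acts trivially on $H^2(R_a,\RR)$ and on $H^2(E_{ab},\RR)$. So every $v\in V^-$ restricts to zero on these surfaces, which is the first claim. By \eqref{eq:xi},
\[v^2\cdot H=\sum_{p\in P_j}(v|_{E_p})^2\qquad\text{for every }j.\]
By the Hodge index theorem, a summand is negative unless $v|_{E_p}=0$.

Fix $i$ and suppose that $v|_{E_p}=0$ for all $p\in P_i$. Then $v^2\cdot H=0$, so $v|_{E_p}=0$ for all $p$, and $v\cdot V^+=0$. Since $V^+$ contains an ample class, the hard Lefschetz theorem gives $v=0$. By (R3), $\dim V^-$ is therefore at most the number of points $p$ on $P_i$. Now apply Lemma~\ref{lem:planes}.
\end{proof}

\begin{lemma}\label{lem:finite}
For every involution $\tau\in\Aut(X)$, the automorphism $\iota\tau$ has finite order.
\end{lemma}

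\begin{proof}
Let $g$ be the action of $\iota\tau$ on $H^2(X,\RR)$. Then $\iota g\iota=g^{-1}$. The automorphisms of $X$ fixing an ample class form a finite group, so it is enough to show that $g$ has finite order. Assume that it does not.

We first construct an endomorphism $\delta$ of $H^2(X,\RR)$ and a class $A\in V^+$ such that $\iota\delta=-\delta\iota$, the class $\theta=\delta^2A$ is nef and non-zero, and
\begin{equation}\label{eq:der}
\delta x\cdot y\cdot z+x\cdot\delta y\cdot z+x\cdot y\cdot\delta z=0\qquad\text{for all }x,y,z.
\end{equation}

Suppose that $g$ has spectral radius $r>1$. Let $\delta$ act as $\log|\lambda|$ on the generalized $\lambda$-eigenspace of $g$. It anticommutes with $\iota$. A product of three generalized eigenvectors vanishes unless the eigenvalues have product 1, so \eqref{eq:der} holds. By the Perron--Frobenius theorem for cones \cite{Bir} there is a nef class $\eta\ne0$ with $g\eta=r\eta$. Take $A=\eta+\iota\eta$, so that $\theta=(\log r)^2A$.

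Otherwise all eigenvalues of $g$ are roots of unity by Kronecker's theorem, and some power $g^m\neq1$ is unipotent. Then $\delta=\log g^m$ anticommutes with $\iota$ and satisfies \eqref{eq:der}. Choose an ample class $A_0$ with $\delta A_0\ne0$, and let $k\ge1$ be maximal with $\delta^kA_0\ne0$. The class $\exp(t\delta)A_0$ is ample for all $t\in\ZZ$. Letting $t\to\pm\infty$ we see that $\delta^kA_0$ is nef and $k$ is even. Take $A=\delta^{k-2}(A_0+\iota A_0)$.

In both cases $\delta A\in V^-$. Apply \eqref{eq:der} with $x,y\in N$ and $z=\delta A$. The first two terms vanish by Lemma~\ref{lem:minus}, so $x\cdot y\cdot\theta=0$. The surfaces $E_p$ are disjoint, $H\cdot E_p=0$, and each $p$ lies on four planes. Hence the classes \eqref{eq:xi} satisfy
\[\Bigl(\sum_ix_i\Bigr)^2-4\sum_ix_i^2=\Bigl(64H^2+16\sum_pE_p^2\Bigr)-4\Bigl(8H^2+4\sum_pE_p^2\Bigr)=32H^2.\]
It follows that $H^2\cdot\theta=0$. On the other hand, $H$ is nef and big, so it is the sum of an ample class $A_1$ and an effective class. This gives $H^2\cdot\theta\ge H\cdot A_1\cdot\theta\ge A_1^2\cdot\theta>0$, a contradiction.
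\end{proof}

\section{Classification}\label{sec:cl}

Denote by $\Aut(D)$ the group of projective transformations preserving $D$.

\begin{theorem}\label{thm:main}
Let $D$ and $D'$ be octic arrangements.
\begin{enumerate}
\item Every isomorphism $X_D\to X_{D'}$ covers a projective transformation taking $D$ to $D'$. In particular $X_D\cong X_{D'}$ if and only if $D$ and $D'$ are projectively equivalent, and there is an exact sequence
\[1\lra\langle\iota\rangle\lra\Aut(X_D)\lra\Aut(D)\lra1.\]
\item Assume that $D$ has no triple line and no fivefold point. If some standard resolution for $D$ is isomorphic to some standard resolution for $D'$, then $D$ and $D'$ are projectively equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
The construction of $X_D$ involves no choices, so a projective equivalence of arrangements lifts to the symmetric resolutions in exactly two ways.

For the remaining claims, identify the two threefolds by the given isomorphism. We are then in situation (A) or (B). By Lemma~\ref{lem:finite} the order $m$ of $\iota\iota'$ is finite, and $G=\langle\iota,\iota'\rangle$ is a dihedral group of order $2m$. Every conjugate of $\iota$ or $\iota'$ in $G$ is the covering involution of a standard resolution $\pi\circ\gamma$ or $\pi'\circ\gamma$ with $\gamma\in G$. We write $V^-(\tau)$ for the $(-1)$-eigenspace of an involution $\tau$.

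\medskip\noindent\emph{Step 1: $m$ is odd.}
Suppose that $m$ is even. Then $\iota_1=\iota(\iota\iota')^{m/2}$ is conjugate to $\iota$ or $\iota'$, commutes with $\iota$, and is different from $\iota$. Proposition~\ref{prop:equiv} applies to $\pi$ and $\pi\circ\iota_1$. Hence $\iota_1$ covers an element $\sigma\in\Aut(D)$ of order two.

We claim that $\sigma$ fixes at most six of the planes, and that $D$ has a triple line if it fixes six. The eigenspaces of $\sigma$ on linear forms have dimensions $(2,2)$ or $(1,3)$. In the first case each eigenspace contains the equations of at most three planes, and three such planes give a triple line. In the second case the eigenspaces contain at most one and at most five equations. If the first one defines a plane of $D$, then this plane lies in the pencil spanned by any two planes exchanged by $\sigma$. This again gives a triple line, and the claim is proved.

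To a pair $\{i,j\}$ assign the divisor $E_{ij}$ if $P_i\cap P_j$ is a double line, and the divisor $E_{kT}$ if it is a triple line $T=P_i\cap P_j\cap P_k$. These 28 divisors are linearly independent, and $\iota_1$ permutes them as $\sigma$ permutes the pairs. On the set of pairs, a transposition has 6 orbits of length two, and any other involution of $\{1,\dots,8\}$ has at least 10. So $\dim V^-(\iota_1)\ge6$. By Lemma~\ref{lem:minus} this dimension is at most 6. Thus $\sigma$ acts as a transposition and $D$ has a triple line.

In case (B) this is a contradiction. In case (A) we can exchange the roles of $\iota$ and $\iota_1$ and obtain $\dim V^-(\iota)\ge6$. This contradicts the last claim of Lemma~\ref{lem:minus}.

\medskip\noindent\emph{Step 2: $D$ and $D'$ are projectively equivalent.}
Since $m$ is odd, $\iota=\gamma^{-1}\iota'\gamma$ for some $\gamma\in G$. Proposition~\ref{prop:equiv} applies to $\pi$ and $\pi'\circ\gamma$. This proves (2).

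\medskip\noindent\emph{Step 3: in case \textup{(A)} we have $m=1$.}
Suppose that $m\ge3$. As $\dim V^-(\iota')<8$, there is a combination $x=\sum_{i=1}^8c_iR_i$, with some $c_j\ne0$, that is invariant under $\iota'$. It is then invariant under $G$. By Lemma~\ref{lem:minus} it annihilates $V^-(\iota)$, and so it annihilates the translate $V^-(\iota')$ as well.

Put $S=R_j$ and $S'=\iota'(S)$. Then $S-S'\in V^-(\iota')$ and $x\cdot S=c_jS^2$. From $x\cdot S\cdot(S-S')=0$ and Lemma~\ref{lem:planes}(1) we get
\begin{equation}\label{eq:pos}
S^2\cdot S'=S^3=K_S^2\ge3.
\end{equation}

The surfaces $S$ and $S'$ are fixed pointwise by $\iota$ and $\iota'\iota\iota'$ respectively. These two involutions are distinct and generate $G$. Near a point of $S\cap S'$ we can linearize the action of $G$. Distinct reflections of order two in a finite linear group have distinct mirrors. Hence $S$ and $S'$ meet transversally along a smooth curve, and $G$ fixes this curve pointwise.

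Let $C$ be a component of $S\cap S'$. Since $\iota'$ fixes $C$ and exchanges the two surfaces,
\[K_S\cdot C=S\cdot C=(C^2)_{S'}=(C^2)_S.\]
If this number were positive, $C$ would be nef on $S$. But $-K_S$ is effective, so $K_S\cdot C\le0$ for nef $C$. Thus $K_S\cdot C\le0$ for every component, and $S^2\cdot S'\le0$. This contradicts \eqref{eq:pos}.

Consequently $\iota=\iota'$, and (1) follows from Proposition~\ref{prop:equiv}.
\end{proof}

We call two threefolds \emph{deformation equivalent} if they are joined by a chain of smooth projective families over connected bases.

\begin{theorem}\label{thm:def}
The threefolds $X_D$ form exactly 456 deformation classes: two for type No.~453 and one for every other type.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:ck} gives 456 irreducible families $\mathcal F$ of arrangements, and members of different families are not projectively equivalent. The construction of $X_D$ works in families with constant incidence table. So members of one family give deformation equivalent threefolds.

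Let $D\in\mathcal F$. By \cite{CvS1} (see also \cite[Sect.~1]{CK3}), the germ $M$ of ordered arrangements with the incidence table of $D$, modulo projective transformations, has dimension $h^{1,2}(X)$, where $X$ is a resolution of \cite{CSz}. Birational Calabi--Yau threefolds have equal Hodge numbers \cite{Kol}, so this dimension is $h^{1,2}(X_D)$. By the Bogomolov--Tian--Todorov theorem, the Kuranishi space $\Def(X_D)$ is smooth of the same dimension. The classifying map $M\to\Def(X_D)$ has finite fibers by Theorem~\ref{thm:main}. It is therefore a surjective map of germs.

Consider the open part of a Hilbert scheme that parametrizes Calabi--Yau threefolds embedded by complete linear systems, and let $\mathcal H$ be one of its connected components. For $X\in\mathcal H$ we have $H^2(\mathcal O_X)=H^1(\mathcal O_X(1))=0$, so the germ of $\mathcal H$ at $X$ is smooth over $\Def(X)$. In particular $\mathcal H$ is smooth and irreducible.

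The points of $\mathcal H$ isomorphic to some $X_D$ with $D\in\mathcal F$ form a countable union of constructible sets. This union is either meagre or contains a Zariski dense open set. In the second case we say that the members of $\mathcal H$ \emph{belong to} $\mathcal F$. The alternative can be tested in $\Def(X)$ for any $X\in\mathcal H$. So belonging to $\mathcal F$ does not depend on the embedding and is invariant under deformation.

By the second paragraph, $X_D$ belongs to the family containing $D$. Two dense open subsets of $\mathcal H$ meet, so by Theorem~\ref{thm:main} no threefold belongs to two different families.
\end{proof}

The next example shows that the assumption in Theorem~\ref{thm:main}(2) is needed.

\begin{exmp}\label{ex:sharp}
Take six general lines $L_i=\{\ell_i(x,y,z)=0\}$ in $\PP^2$ and four distinct points $0,1,\lambda,\infty$ in $\PP^1$. Their preimages form a normal crossing divisor in $\PP^2\times\PP^1$. Blow up the two disjoint double curves $L_6\times\{\infty\}$ and $L_5\times\{0\}$, then the remaining double curves in some order, and let $X$ be the double cover. Consider the arrangement
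\[D:\quad\ell_1\cdots\ell_5\,t\,(t-\ell_6)(t-\lambda\ell_6)=0.\]
It has one fivefold point $Q=(0:0:0:1)$, one triple line $t=\ell_6=0$ and no point of type $p_4^0$. The map $((x:y:z),\,t/\ell_6)$ identifies $Z$ with the blow-up of $\PP^2\times\PP^1$ along $L_6\times\{\infty\}$, compatibly with the branch divisors. So $X$ is a resolution of \cite{CSz} for $D$.

In the same way $X$ is a resolution of \cite{CSz} for the arrangement $D'$ built from $L_5$ and $0$ instead of $L_6$ and $\infty$. Projection from the fivefold point recovers the six lines, with $L_6$ marked for $D$ and $L_5$ marked for $D'$. Six general lines have no non-trivial projective symmetry, so $D$ and $D'$ are not projectively equivalent.
\end{exmp}

\section{Birational transformations of double octics}\label{sec:bir}

The equations $F_1,\dots,F_8$ of the planes embed $\CC^4$ as a subspace $U\subset\CC^8$. The arrangement $D$ is cut out on $\PP(U)$ by the coordinate hyperplanes.

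\begin{defn}
The \emph{Gale dual} $D^*$ is the arrangement cut out by the coordinate hyperplanes on $\PP(U^\perp)$, where $U^\perp$ is taken with respect to the standard bilinear form.
\end{defn}

This is the classical association of point sets, see \cite{EP}. For a set $I$ of indices, let $r(I)$ and $r^*(I)$ be the ranks of the corresponding coordinates on $U$ and on $U^\perp$. Then $r^*(I)=\#I-4+r(I^c)$, or equivalently
\[2r^*(I)-\#I=2r(I^c)-\#I^c.\]
The definition of an octic arrangement says that $2r(I)>\#I$ for all proper non-empty $I$. Hence $D^*$ is again an octic arrangement. Its incidence table consists of the complements of the quadruples in the table of $D$, so Gale duality acts on the 455 types.

A duality between the hypergeometric integrals of associated arrangements is known (see \cite{KM}, and \cite{MSY} for double planes branched along six lines). For double octics we construct a birational map. The construction is modelled on the classical determinantal (cubo-cubic) Cremona transformation.

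\begin{theorem}\label{thm:gale}
For every octic arrangement $D$, the double octics defined by $D$ and by $D^*$ are birational.
\end{theorem}

\begin{proof}
For $t\in(\CC^*)^4$ consider the four-dimensional spaces
\[\Lambda_t=\{x\in\CC^8:x_{2k}=t_kx_{2k-1}\},\qquad\Lambda_t^\perp=\{y\in\CC^8:y_{2k-1}=-t_ky_{2k}\},\]
where $k=1,\dots,4$. As $U^\perp\cap\Lambda_t^\perp=(U+\Lambda_t)^\perp$, we have
\[\Theta:=\{t:U\cap\Lambda_t\ne0\}=\{t:U^\perp\cap\Lambda_t^\perp\ne0\}.\]
This set is the zero locus of a determinant, so each of its components has dimension at least three. There are morphisms
\begin{align*}
\alpha&\colon\PP(U)\setminus D\lra\Theta,&t_k&=x_{2k}/x_{2k-1},\\
\beta&\colon\PP(U^\perp)\setminus D^*\lra\Theta,&t_k&=-y_{2k-1}/y_{2k}.
\end{align*}

If $t\in\Theta$ is not in the image of $\alpha$, then $\PP(\Lambda_t)$ contains a point of one of the four lines $P_{2k-1}\cap P_{2k}$. By the definition of an octic arrangement, these lines are distinct and no three of them meet. A point on exactly one of the lines determines three coordinates of $t$. Each of the finitely many points on two of the lines determines two coordinates. So these $t$ form a set of dimension at most two.

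Consequently $\Theta$ is irreducible of dimension three and $\alpha$ is dominant. The fibers of $\alpha$ are open subsets of linear spaces, so $\alpha$ is birational. The same argument applies to $\beta$. Finally,
\[x_1\cdots x_8=t_1t_2t_3t_4\,(x_1x_3x_5x_7)^2,\qquad y_1\cdots y_8=t_1t_2t_3t_4\,(y_2y_4y_6y_8)^2.\]
Hence both double octics are birational to the cover $u^2=t_1t_2t_3t_4$ of $\Theta$.
\end{proof}

Whenever $D$ and $D^*$ have different types, $X_D$ and $X_{D^*}$ are thus birational but, by Theorem~\ref{thm:def}, not deformation equivalent.

\begin{exmp}\label{ex:266}
Arrangements Nos.~266 and 273 of \cite{CK3} are
\begin{gather*}
xyz(x-y+z)(A_0x+A_1y+A_1t)\,t\,(x+y+z+t)(A_0x+A_1z+A_1t),\\
xyz(A_0x+A_1y+(A_1-A_0)z)(z+t)(x+y+z+t)(x+t)(y+t).
\end{gather*}
Their incidence tables are
\[\begin{array}{c|cccccccc}
266&1234&1256&1278&1357&1368&1458&2358&2467\\
273&2367&1357&1256&1278&1368&2358&1234&4567
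\end{array}\]
The permutation taking $1,\dots,8$ to $4,8,5,1,6,2,3,7$ maps the complement of each quadruple in the first row to the quadruple below it. So the two types are Gale dual, and the two families are birational. Neither table contains two disjoint quadruples, so the Kummer fibrations of \cite{CK1,CK3} are not available here.
\end{exmp}

\begin{cor}\label{cor:291}
The families of double octics of the 455 types fall into at most 291 classes under birational equivalence.
\end{cor}

\begin{proof}
In \cite[Sect.~5.3]{CK3} there is a list of disjoint groups of birational families with a Kummer fibration. We omit No.~180 from the group $(167,174,180,220,221)$ printed there, because it has four moduli and the other members have three. The list then lowers the number of families by 86.

Section~\ref{sec:data} lists 78 disjoint pairs of Gale dual types, none of which occurs in these groups. By Theorem~\ref{thm:gale} at most $455-86-78=291$ classes remain.
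\end{proof}

\section{Data}\label{sec:data}

The types are numbered as in \cite[Sect.~6.1]{CK3}, and the planes are numbered in the order of the factors printed there. An entry $n$, $n^*$, $\sigma(1)\dots\sigma(8)$ means that $I\mapsto\sigma(I^c)$ is a bijection from the incidence table of No.~$n$ to that of No.~$n^*$. Each entry is verified from the equations as in Example~\ref{ex:266}. The birationality of the pair $(35,71)$ was first proved in \cite{CK2}.

{\small
\begin{longtable}{|rr|c||rr|c||rr|c|}
\hline
$n$&$n^*$&$\sigma$&$n$&$n^*$&$\sigma$&$n$&$n^*$&$\sigma$\\\hline
\endhead
\hline
\endfoot
34&72&86754312&170&214&87645321&315&319&46715328\\
35&71&86754312&171&217&87654321&325&326&47832561\\
37&75&87654231&175&218&78654231&330&335&84735162\\
40&76&86754312&176&219&87634521&331&364&46718235\\
43&80&87654321&177&227&87654321&338&339&68425731\\
45&83&87654321&178&223&78654231&350&381&84736251\\
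46&81&85476321&179&229&87654321&351&358&46823571\\
47&82&87654321&180&222&87654321&355&362&85413276\\
48&85&87654321&181&224&87634521&359&367&85417632\\
51&88&87654321&182&228&87654321&361&371&84627351\\
107&111&87645213&185&226&87654321&365&368&84735162\\
117&128&86754321&186&233&87654321&376&377&76235841\\
134&136&78645231&187&232&87653412&388&419&46823571\\
152&198&76854213&188&231&87653412&396&398&86427531\\
154&199&76845213&190&235&87634512&399&406&84736251\\
155&200&87634512&192&237&87654321&400&405&84735162\\
156&203&76853124&266&273&48516237&403&407&78215634\\
157&202&68753241&278&328&46718235&404&411&78563421\\
158&204&76842513&285&290&64827153&410&413&45723681\\
162&206&87645321&288&301&68425731&412&417&56874231\\
163&207&87645321&293&323&73845261&416&418&78564321\\
164&205&76845213&294&304&84372615&424&432&87345612\\
165&211&78645231&303&312&85417632&427&433&84516273\\
166&212&68754132&305&318&86315724&434&435&56784231\\
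168&210&68715342&309&321&76412358&441&442&78564321\\
169&215&78654231&310&314&85413276&444&445&78345612\\
\end{longtable}
}

\end{document}
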